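\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Mean field equations and hyperelliptic curves]
{Mean field equations and hyperelliptic curves:\\ a proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chai, Lin and Wang proved that the zero sets of the Hermite--Halphen
solutions of the Lam\'e equations
\[ w''=(n(n+1)\wp(z)+B)\,w,\qquad B\in\CC, \]
on a torus $E$ close up in $\Sym^nE$ to a hyperelliptic curve $\bar X_n$
of arithmetic genus $n$, smooth at infinity. We give a short proof. The
zeros are the poles of an explicit solution of the Riccati equation, and
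contour integrals of this solution embed the hyperelliptic curve in
$\Sym^nE$. Singular points need no separate treatment, and the torus stays
fixed throughout.

We also give short proofs of their classification theorems for the mean
field equation $\triangle u+e^u=4\pi l\,\delta_0$, including the count of
solutions for odd $l$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{}
How do the zeros of a solution of the \emph{Lam\'e equation}
\begin{equation}\label{lame}
w''=Iw,\qquad I=n(n+1)\wp(z)+B,\qquad n\in\ZZ_{>0},
\end{equation}
move with the parameter $B$? Here $\wp$ is the Weierstrass function of a
lattice $\Lambda=\ZZ\omega_1+\ZZ\omega_2$. We write $E=\CC/\Lambda$ and
$E^\times=E\smallsetminus\{0\}$.

\subsubsection{}
The solutions in question are those of the \emph{Hermite--Halphen} form
\[
w_a(z)=e^{z\sum\zeta(a_i)}\prod_{i=1}^n\frac{\sigma(z-a_i)}{\sigma(z)},
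\qquad a=\{a_1,\dots,a_n\}\in\Sym^nE^\times .
\]
The choice of lifts of the $a_i$ to $\CC$ affects $w_a$ only by a constant
factor. Put $(x_i,y_i)=(\wp(a_i),\wp'(a_i))$, and define two regular
functions on $\Sym^nE^\times$:
\[
B_a=(2n-1)\sum_i x_i,\qquad C_a=\sum_i x_i^{n-1}y_i .
\]
Let $Y_n$ be the variety of those $a$ whose points are distinct and satisfy
\begin{equation}\label{Yn}
\sum_{j\ne i}\big(\zeta(a_i-a_j)+\zeta(a_j)-\zeta(a_i)\big)=0,
\qquad i=1,\dots,n.
\end{equation}
Let $X_n$ be the variety of those $a$ for which the $x_i$ are distinct, the
$y_i$ are non-zero, and
\begin{equation}\label{Xn}
\sum_i x_i^r\,y_i=0,\qquad r=0,\dots,n-2 .
\end{equation}
Let $\bar X_n$ be the closure of $X_n$ in $\Sym^nE$, and let
$0^n=\{0,\dots,0\}$. A \emph{Lam\'e function} is a non-zero solution of
\eqref{lame} whose square is a polynomial in $\wp$.

\subsubsection{}\label{model}
For a polynomial $\ell$ of degree $2n+1$, the \emph{hyperelliptic model} of
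the curve $C^2=\ell(B)$ is obtained by gluing it to $v^2=s^{2n+2}\ell(1/s)$
through $s=1/B$, $v=C/B^{n+1}$. It is a projective curve, reduced and
irreducible because $\ell$ is not a square. The direct image on $\PP^1$ of
its structure sheaf is $\mathcal O\oplus\mathcal O(-n-1)$, so its arithmetic
genus is $n$. It has one point $\infty$ over $B=\infty$. This point is
smooth and has a local coordinate $t$ with $B=t^{-2}$.

Our main purpose is to prove the following result of Chai, Lin and Wang
\cite[Theorem 0.7 and Proposition 7.7]{CLW}.

\begin{theorem}[The hyperelliptic curve $\bar X_n$]\label{main}
For every torus $E$ and every $n\ge1$ there is a polynomial $\ell_n(B)$ of
degree $2n+1$ such that $a\mapsto(B_a,C_a)$ extends to an isomorphism of
algebraic curves from $\bar X_n$ onto the hyperelliptic model $\hat X_n$ of
$C^2=\ell_n(B)$. Moreover:
\begin{itemize}
\item[(1)] $w_a$ solves \eqref{lame} if and only if $a\in Y_n$ and $B=B_a$.
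\item[(2)] The closure of $X_n$ is $Y_n\cup\{0^n\}$, in the Zariski as well
as the complex topology. It has arithmetic genus $n$, and $0^n$ is a smooth
point.
\item[(3)] The map $\pi\colon Y_n\to\CC$, $a\mapsto B_a$, is a proper
surjective branched double cover. It extends to the hyperelliptic projection
$\bar\pi\colon\bar X_n\to\PP^1$, with $\bar\pi^{-1}(\infty)=\{0^n\}$.
\item[(4)] The hyperelliptic involution is $a\mapsto-a$. Its fixed points,
which are the ramification points of $\bar\pi$, form the set
$\bar X_n\smallsetminus X_n$. The curve $X_n$ is a finite \'etale double
cover of $\{B\in\CC:\ell_n(B)\ne0\}$.
\item[(5)] $\pi$ maps $Y_n\smallsetminus X_n$ bijectively onto the roots of
$\ell_n$, of which there are $2n+1$ with multiplicity. These are exactly the
$B$ for which \eqref{lame} has a Lam\'e function. For $a\in Y_n$, the
solution $w_a$ is a Lam\'e function if and only if $a\notin X_n$.
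\end{itemize}
\end{theorem}

\subsubsection{}
Beyond the classical theory, the proof in \cite{CLW} has four stages.
\begin{itemize}
\item[(i)] The systems \eqref{Yn} and \eqref{Xn} are compared by evaluating
a determinant (\S5.8 there).
\item[(ii)] $X_n$ is located inside $Y_n$ by Vandermonde and Schwarzian
arguments (\S6).
\item[(iii)] Smoothness at $0^n$ comes from the solution of a limiting
polynomial system and Hensel's lemma (\S7.5).
\item[(iv)] At singular points, the isomorphism is obtained by varying the
lattice and using Sturm's theorem and purity on a normal surface
(\S\S7.6--7.7).
\end{itemize}
Lin and Wang \cite[\S1]{LW} build on the theorem. They show that the
singularities are nodes, and deduce from (iii) that $a\mapsto\sum a_i$ is
unramified at $0^n$. Chen, Kuo and Lin \cite{CKL} map more general spectral
curves to symmetric products by means of eigenfunctions of the monodromy.
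Chou, Wang and Wu \cite{CWW} allow several poles, and give a shorter proof
of the rank computation in (i).

\subsubsection{}
The proof below needs none of (i)--(iv). It rests on the function
\begin{equation}\label{h}
h(z;B,C)=\frac{F_B'(z)+C}{2F_B(z)},
\end{equation}
where $F_B$ is Hermite's polynomial in $\wp(z)$ and $B$. When
$C^2=\ell_n(B)$, it solves the \emph{Riccati equation}
\begin{equation}\label{ric}
h'+h^2=I .
\end{equation}
This forces its poles in $E^\times$ to be simple with residue $1$, even when
$C=0$, and they form a point $a\in Y_n$. So $a$ is given by the integrals
$\oint z^kh\,dz$. These are visibly holomorphic in $(B,C)$, whether or not
the curve is singular. At infinity the same integrals give
$\sum a_i=\frac12n(n+1)\,t+O(t^2)$, and smoothness follows.

The polynomial $F_B$, formula \eqref{h} and part (1) of the theorem go back
to Hermite and Halphen; see \cite{Halphen} and \cite[\S23.7]{WW}. They are
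used in \cite{CLW,CKL}, and the expansion in powers of $1/\wp$ in Lemma
\ref{even} is taken from \cite{CLW}. Expanding a Riccati solution at infinity
is standard in KdV theory \cite[Ch.~1]{GH}. What we add is the use of the
contour integrals to prove the embedding, in place of (iii) and (iv), and
the parity argument of Lemma \ref{even}, in place of (i) and (ii).

The proof occupies \S\S\ref{s:ric}--\ref{s:emb}. Apart from elementary
function theory it uses only the theorems of Chow and Serre \cite{Serre}: a
closed analytic subset of a projective variety is algebraic, and so is a
holomorphic map between projective varieties.

\subsection{}
In \cite{CLW} the curve $X_n$ arises from the \emph{mean field equation}
\begin{equation}\label{mfe}
\triangle u+e^u=4\pi l\,\delta_0\quad\text{on }E,\qquad l\in\ZZ_{>0}.
\end{equation}
In \S\S\ref{s:mono}--\ref{s:II} we prove the accompanying classification
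theorems \cite[0.3, 0.4, 0.4.1, 0.4.2, 0.6]{CLW}. Their statements
presuppose the classical representation of solutions. Locally it is due to
Liouville \cite{Liouville}; for the singular point see
\cite[Proposition 4]{Bryant} or \cite{CW}. The global form follows because
$\CC$ is simply connected.

\medskip\noindent
{\bf Theorem A.} \emph{The solutions of \eqref{mfe} are the functions
\[ u=\log\frac{8|f'|^2}{(1+|f|^2)^2}, \]
where $f\colon\CC\to\PP^1$ is holomorphic, has multiplicity $l+1$ on
$\Lambda$ and $1$ elsewhere, and satisfies $f(z+\omega_j)=T_jf(z)$ with
$T_1,T_2\in\mathrm{PSU}(2)$. The solution $u$ determines its \emph{developing
map} $f$ up to $\mathrm{PSU}(2)$.}
\medskip

Two commuting rotations either have a common axis or are half-turns about
perpendicular axes. So $f$ can be \emph{normalized} to one of the forms
\begin{align*}
\text{type I:}&\quad f(z+\omega_1)=-f(z),\quad f(z+\omega_2)=1/f(z);\\
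\text{type II:}&\quad f(z+\omega_j)=\chi_jf(z),\quad|\chi_1|=|\chi_2|=1 .
\end{align*}
The associated Lam\'e equation is
\begin{equation}\label{lame-eta}
w''=(\eta(\eta+1)\wp+B)\,w,\qquad \eta=l/2 .
\end{equation}

\begin{theorem}[Parity and counting]\label{count}
All solutions of \eqref{mfe} are of type I if $l$ is odd, and of type II if
$l$ is even.

Let $l=2n+1$ with $n\ge0$. Then \eqref{lame-eta} has the Klein four-group as
its projective monodromy group if and only if some quotient of its solutions
is a developing map. This gives a bijection between such $B$ and the
solutions of \eqref{mfe}. Their number is between $1$ and $n+1$, and equals
$n+1$ outside finitely many conformal classes of tori.
\end{theorem}

The commutator argument in the proof is known (cf.\ \cite{BW} and
\cite[Appendix A]{EMP}). So is the three-term recursion for the polynomial
of Brioschi and Halphen (cf.\ \cite[pp.~162--164]{Poole}).

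For the next statement let $\Lambda'=\ZZ\omega_1+2\ZZ\omega_2$ and
\[
Z(z)=\wp(z;\Lambda')-\wp(\omega_2;\Lambda'),\qquad
\epsilon=Z(\tfrac12\omega_1),\qquad
\tilde\epsilon=Z(\tfrac12\omega_1+\omega_2).
\]

\begin{theorem}[Type I solutions]\label{typeI}
Let $l=2n+1$ and let $f$ be a normalized developing map of $u$. Then $f$ and
$u$ are even. After replacing $f$ by $1/f$ if necessary, the zeros of $f$
modulo $\Lambda'$ are $2n+1$ distinct points
$\frac12\omega_1,\pm p_1,\dots,\pm p_n$. The poles are their translates by
$\omega_2$, and all zeros and poles are simple. The numbers $z_i=Z(p_i)$ and
$\tilde z_i=Z(p_i+\omega_2)$ satisfy
\begin{equation}\label{sysI}
\sum_iz_i^j-\sum_i\tilde z_i^{\,j}=\tfrac12(\tilde\epsilon^{\,j}-\epsilon^j),
\qquad z_j\tilde z_j=\epsilon\tilde\epsilon,\qquad j=1,\dots,n.
\end{equation}
Conversely, every solution of \eqref{sysI} in $\CC^{2n}$ arises in this way.
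\end{theorem}

Let $G$ be the Green function of $E$. It is even and satisfies
$-\triangle G=\delta_0-1/|E|$.

\begin{theorem}[Type II solutions]\label{typeII}
Let $l=2n$. The normalized developing maps are exactly the functions
\begin{equation}\label{fa}
f(z)=f(0)\exp\int_0^z\sum_i\frac{y_i}{\wp(\xi)-x_i}\,d\xi,
\qquad f(0)\in\CC^\times,
\end{equation}
with $a\in X_n$ and $\sum_iG_z(a_i)=0$. Modulo $\Lambda$, such an $f$ has
simple zeros at the $a_i$, simple poles at the $-a_i$, and no other zeros or
poles. Exactly one of the solutions $u_\lambda$ with developing maps
$e^\lambda f$, $\lambda\in\RR$, is even.
\end{theorem}

We do not revisit the results of \cite{CLW} on modular forms and on blow-up
sequences.

\section{From Lam\'e to Riccati: The points of $X_n$ and $Y_n$}\label{s:ric}

\subsection{Logarithmic derivatives}
For $a\in\Sym^nE^\times$ put
\[
F_a=\prod_i(\wp-x_i),\qquad g_a=\sum_i\frac{y_i}{\wp-x_i}.
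\]
By the addition formula for $\zeta$,
\begin{equation}\label{ha}
h_a:=\frac{w_a'}{w_a}=\sum_i\big(\zeta(z-a_i)+\zeta(a_i)-\zeta(z)\big)
=\frac{F_a'}{2F_a}+\frac{g_a}{2}.
\end{equation}
This is an elliptic function, and $w_a$ solves \eqref{lame} if and only if
$h_a$ solves \eqref{ric}.

\begin{lemma}\label{poles}
{\rm(a)} $h_a$ solves \eqref{ric} if and only if $a\in Y_n$ and $B=B_a$.

{\rm(b)} Let $h$ be an elliptic solution of \eqref{ric} with $h=-n/z+O(1)$
at $0$. Then its poles in $E^\times$ form a point $a\in Y_n$, and $h=h_a$.
\end{lemma}

\begin{proof}
If $h=m/(z-p)+b+O(z-p)$, then
\begin{equation}\label{local}
h'+h^2=\frac{m(m-1)}{(z-p)^2}+\frac{2mb}{z-p}+O(1).
\end{equation}

(a) For $h_a$ at $p=a_i$, the residue $m$ is the multiplicity of $a_i$ in
$a$. If $m=1$, then $b$ is the left side of \eqref{Yn}. So $h_a'+h_a^2$ is
holomorphic on $E^\times$ if and only if $a\in Y_n$. At the origin
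$h_a=-n/z-z\sum x_i+O(z^2)$, whence
$h_a'+h_a^2=n(n+1)/z^2+B_a+O(z)$. This proves (a).

(b) At a pole of $h$ of order $k\ge2$, the function $h'+h^2$ has a pole of
order $2k$. So the poles of $h$ in $E^\times$ are simple, and by
\eqref{local} they have residue $1$. By the residue theorem there are $n$ of
them; call their set $a$. Then $h-h_a$ is a constant $b$. Since $I$ has no
residue at $0$, formula \eqref{local} with $p=0$ gives $b=0$. Now apply (a).
\end{proof}

\begin{lemma}\label{even}
If $a\in Y_n$, then $h_a=(F_a'+C_a)/2F_a$. Moreover
$X_n=\{a\in Y_n:C_a\ne0\}$.
\end{lemma}

\begin{proof}
In \eqref{ha}, $F_a'/2F_a$ is odd and $g_a/2$ is even. Hence the odd part of
$h_a'+h_a^2$ is $(F_ag_a)'/2F_a$. Now
$F_ag_a=\sum_iy_i\prod_{j\ne i}(\wp-x_j)$ is constant if and only if it is
bounded near $0$. There $F_a\sim\wp^n$ and
$g_a=\sum_{r\ge0}\big(\sum_ix_i^ry_i\big)\wp^{-r-1}$. Therefore
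\[
h_a'+h_a^2\text{ is even}\iff\eqref{Xn}\text{ holds}\iff F_ag_a=C_a .
\]
When these conditions hold, evaluation at $a_i$ gives
\begin{equation}\label{Ca}
C_a=y_i\prod_{j\ne i}(x_i-x_j),\qquad i=1,\dots,n.
\end{equation}

For $a\in Y_n$ they do hold, by Lemma \ref{poles}(a). This gives the formula
for $h_a$, and \eqref{Ca} shows that $a\in X_n$ exactly when $C_a\ne0$.

Conversely let $a\in X_n$. Then no $-a_i$ belongs to $a$, so the even
function $h_a'+h_a^2$ is regular at every $-a_i$, and hence at every $a_i$.
By the proof of Lemma \ref{poles}(a), $a\in Y_n$.
\end{proof}

\subsection{Hermite's polynomial}
Put $Q(F)=F'^2-2FF''+4IF^2$. For a meromorphic $F\not\equiv0$ and a constant
$C$, direct substitution gives
\begin{equation}\label{identity}
h=\frac{F'+C}{2F}\quad\Longrightarrow\quad
h'+h^2-I=\frac{C^2-Q(F)}{4F^2}.
\end{equation}

\begin{lemma}\label{hermite}
For each $B$ there is exactly one monic polynomial $F_B$ in $\wp$ for which
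$Q(F_B)$ is constant. It has degree $n$ in $\wp$. It is also a polynomial in
$B$, with leading term $cB^n$ for a constant $c\ne0$. Consequently
$\ell_n(B):=Q(F_B)$ is a polynomial with leading term $4c^2B^{2n+1}$.
\end{lemma}

\begin{proof}
We have $Q(F)'=-2F\,(F'''-4IF'-2I'F)$. Let $F=q(\wp)$. By
$\wp'^2=4\wp^3-g_2\wp-g_3$, the last factor equals
$\wp'\cdot(\Theta q)(\wp)$, where $\Theta$ is the linear operator
\begin{align*}
\Theta x^k={}&2(2k+1)(k-n)(k+n+1)\,x^k-4kB\,x^{k-1}\\
&-\tfrac12k(k-1)(2k-1)g_2\,x^{k-2}-k(k-1)(k-2)g_3\,x^{k-3}.
\end{align*}
It is triangular, and its diagonal entry vanishes only for $k=n$. So its
kernel is spanned by a single polynomial $\sum_{j=0}^n(-1)^js_jx^{n-j}$ with
$s_0=1$. For $1\le j\le n$, the coefficient $s_j$ is a non-zero rational
multiple of $Bs_{j-1}$ plus a rational combination of $g_2s_{j-2}$ and
$g_3s_{j-3}$, where $s_j=0$ for $j<0$. Thus $s_j\in\QQ[g_2,g_3][B]$ has
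degree exactly $j$ in $B$.
\end{proof}

Evaluating $Q(F_B)$ at a zero of $\wp$ gives
\[
\ell_n=4Bs_n^2+4g_3s_{n-2}s_n-g_2s_{n-1}s_n-g_3s_{n-1}^2,
\]
so $\ell_n$ is the same polynomial as in \cite{CLW}.

\begin{proposition}\label{bij}
The map $a\mapsto(B_a,C_a)$ is a bijection from $Y_n$ onto the affine curve
$C^2=\ell_n(B)$. Its inverse $\Phi$ sends $(B,C)$ to the set $a$ of poles of
$h(\,\cdot\,;B,C)$ in $E^\times$, and $h(\,\cdot\,;B,C)=h_a$.
\end{proposition}

\begin{proof}
Let $a\in Y_n$ and $B=B_a$. Then $h_a=(F_a'+C_a)/2F_a$ solves \eqref{ric},
so $Q(F_a)=C_a^2$ by \eqref{identity}. Lemma \ref{hermite} gives $F_a=F_B$
and $C_a^2=\ell_n(B)$. Hence $h_a=h(\,\cdot\,;B_a,C_a)$, and $(B_a,C_a)$
determines $a$.

Conversely let $C^2=\ell_n(B)$. By \eqref{identity}, $h(\,\cdot\,;B,C)$ is an
elliptic solution of \eqref{ric}, and it equals $-n/z+O(1)$ at $0$. By Lemma
\ref{poles} it is $h_a$ for some $a\in Y_n$ with $B_a=B$. Since also
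$h_a=h(\,\cdot\,;B,C_a)$, we get $C_a=C$.
\end{proof}

\section{Hyperelliptic geometry: The embedding by residues}\label{s:emb}

\subsection{Contour integrals}
Setting $\Phi(\infty)=0^n$, we obtain an injective map
$\Phi\colon\hat X_n\to\Sym^nE$ with image $Y_n\cup\{0^n\}$.

\begin{lemma}\label{finite}
Near each point $(B_0,C_0)$ of the affine curve, singular or not, $\Phi$ is
the restriction of a holomorphic map on an open subset of $\CC^2$.
\end{lemma}

\begin{proof}
Choose disjoint closed coordinate discs $D_1,\dots,D_n\subset E^\times$
centered at the points of $\Phi(B_0,C_0)$, such that $F_{B_0}$ has no zero on
their boundaries. By \eqref{h}, the integrals
\[
\frac1{2\pi i}\oint_{\partial D_j}h(z;B,C)\,dz
\qquad\text{and}\qquad
\frac1{2\pi i}\oint_{\partial D_j}z\,h(z;B,C)\,dz
\]
are holomorphic near $(B_0,C_0)$ in $\CC^2$. On the curve, the first counts
the points of $\Phi(B,C)$ in $D_j$, so by continuity it equals $1$. The
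second is then the position of that one point.
\end{proof}

\begin{lemma}\label{infinite}
$\Phi$ is holomorphic at $\infty$. For one of the two local coordinates $t$
with $B=t^{-2}$, the point $a=\Phi(t)$ satisfies
\[ a_1+\dots+a_n=\tfrac12n(n+1)\,t+O(t^2). \]
\end{lemma}

\begin{proof}
Let $D\subset E$ be a small open disc centered at $0$. By Lemma
\ref{hermite}, $t^{2n}F_B$ is a polynomial in $t$ and $\wp(z)$ which reduces
to $c\ne0$ at $t=0$. Also $t^{2n+1}C$ is holomorphic at $t=0$, with value
$\pm2c$. Choose the sign of $t$ so that this value is $2c$. Then $th$ is
holomorphic in $(z,t)$ near the compact set $(E\smallsetminus D)\times\{0\}$,
and equals $1$ on it. In particular all the $a_i$ lie in $D$ for small
$t\ne0$.

Substitute $h=t^{-1}+b_0(z)+b_1(z)t+\cdots$ into
$h'+h^2=t^{-2}+n(n+1)\wp$. The coefficients of $t^{-1}$ and $t^0$ give
$b_0=0$ and $b_1=\frac12n(n+1)\wp$. The pole of $h$ at $z=0$ is simple, so
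for $k\ge1$ and $t\ne0$
\[
\sum_j a_j^k=\frac1{2\pi i}\oint_{\partial D}z^kh\,dz
=\frac1{2\pi i}\oint_{\partial D}z^k
\big(\tfrac12n(n+1)\wp(z)\,t+O(t^2)\big)\,dz .
\]
The right side is holomorphic in $t$ and vanishes at $t=0$. The power sums
with $1\le k\le n$ are coordinates on $\Sym^nD$ centered at $0^n$, so $\Phi$
is holomorphic at $\infty$. The case $k=1$ is the stated formula.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The curve $\hat X_n$ is compact, and $\Phi$ is injective and holomorphic.
Near every point $\Phi$ has a holomorphic left inverse, defined on an open
subset of $\Sym^nE$. On the affine part it is $a\mapsto(B_a,C_a)$. Near
$\infty$, Lemma \ref{infinite} expresses $t$ as a holomorphic function of
$\sum a_i$. Hence $\Phi$ is a closed embedding of complex spaces. By the
theorems of Chow and Serre, it is an isomorphism of algebraic curves from
$\hat X_n$ onto $Y_n\cup\{0^n\}$.

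By Lemma \ref{even}, $X_n$ corresponds to the part $C\ne0$ of the affine
curve, which is dense in $\hat X_n$ in both topologies. So
$\bar X_n=Y_n\cup\{0^n\}\cong\hat X_n$.

Part (1) is Lemma \ref{poles}(a). Under the isomorphism, $\pi$ becomes
$(B,C)\mapsto B$, the point $0^n$ becomes $\infty$, and $a\mapsto-a$ becomes
$(B,C)\mapsto(B,-C)$. Thus (2)--(4) and the first sentence of (5) are
properties of the model in \ref{model}.

Finally, if $a\in Y_n$ and $C_a=0$, then $2w_a'/w_a=F_a'/F_a$, so $w_a$ is a
Lam\'e function. Conversely let $w$ be a Lam\'e function, scaled so that
$F=w^2$ is monic in $\wp$. Then $F'/2F$ solves \eqref{ric}, so $Q(F)=0$ by
\eqref{identity}. Hence $F=F_B$ and $\ell_n(B)=0$. \qed

\section{Liouville equations: Parity and the number of solutions}
\label{s:mono}

\subsection{Developing maps}\label{dev}
Let $f$ be a developing map of $u$. Its Schwarzian derivative $S(f)$ depends
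only on $u$. It is elliptic, holomorphic on $E^\times$, and has leading term
$-2\eta(\eta+1)/z^2$ at $0$. So $S(f)=-2(\eta(\eta+1)\wp+B)$ for some $B$.
Equivalently,
\[ w=(f')^{-1/2}\quad\text{and}\quad fw \]
form a basis of solutions of \eqref{lame-eta}.

\begin{lemma}\label{unit}
A normalized $f$ has no zero or pole on $\Lambda$. Its zeros and poles are
simple, and $g=f'/f$ vanishes exactly on $\Lambda$, to order $l$.
\end{lemma}

\begin{proof}
In both types $g$ is $\Lambda'$-periodic and has no zero outside $\Lambda$.
If $f$ had a zero or pole at one lattice point, it would have one at each.
Then $g$ would have poles but no zeros, which is impossible. The rest
follows from the multiplicities in Theorem A.
\end{proof}

\subsection{Half-integral index}
Let $l=2n+1$. Call $B$ \emph{log-free} if no solution of \eqref{lame-eta}
has a logarithmic term at $0$.

\begin{lemma}\label{logfree}
The log-free $B$ are the roots of a polynomial of degree $n+1$. These roots
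are distinct outside finitely many conformal classes of tori. For log-free
$B$, every quotient of two solutions is meromorphic and even near $0$.
\end{lemma}

\begin{proof}
Let $e,e',e''$ be the values of $\wp$ at the half-periods. Put $y=\wp-e$ and
$d=(e-e')(e-e'')$, so that $y'^2=4y^3+12ey^2+4d\cdot y$. The functions
$\phi_k=y^{\eta/2-k}$ satisfy
\[
\phi_k''-\eta(\eta+1)\wp\,\phi_k
=\alpha_k\phi_{k-1}+\beta_k\phi_k+\gamma_k\phi_{k+1},
\]
where, with $m_k=\eta-2k$,
\[
\alpha_k=-4k(n+1-k),\quad
\beta_k=\big(3m_k^2-\eta(\eta+1)\big)e,\quad
\gamma_k=m_k(m_k-1)d .
\]
In the variable $1/y$, equation \eqref{lame-eta} has a regular singular
point at $0$ with exponents $-\eta/2$ and $-\eta/2+n+1$. By the method of
Frobenius, $B$ is log-free if and only if a formal series
$\sum_{k\ge0}c_k\phi_k$ with $c_0\ne0$ solves it. In that case every solution
is a convergent series in the $\phi_k$. Quotients of solutions are then
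meromorphic in $1/y$, and so even in $z$.

The equations for the coefficients, with $c_{-1}=0$, are
\[
\alpha_{k+1}c_{k+1}+\beta_kc_k+\gamma_{k-1}c_{k-1}=Bc_k,\qquad k\ge0 .
\]
Here $\alpha_{k+1}=0$ only for $k=n$. The equations with $k\le n$ say that
$(c_0,\dots,c_n)$ is an eigenvector, with eigenvalue $B$, of a tridiagonal
matrix $J$ of size $n+1$. Every such eigenvector has $c_0\ne0$, and the
remaining equations can always be solved. So the log-free $B$ are the roots
of $\det(B-J)$.

Rescaling $\Lambda$ does not change the number of log-free values. So we may
assume $e-e''=1$. Then $3e=1+d$, the number $d$ determines the torus, and the
discriminant of $\det(B-J)$ is a polynomial in $d$. At $d=0$ the matrix $J$
is triangular with diagonal entries $m_k^2-\frac13\eta(\eta+1)$. These are
distinct, because each $m_j+m_k$ is an odd integer. Hence the discriminant
has only finitely many zeros.
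\end{proof}

\subsection{Proof of Theorem \ref{count}}
Let $M_1,M_2\in\mathrm{SL}_2(\CC)$ be the monodromy matrices of
\eqref{lame-eta} along the sides of a period parallelogram centered at $0$.
Their commutator is the monodromy around $0$.

Suppose that the equation comes from a normalized $f$. In the basis $fw,w$
the $M_j$ are lifts of the $T_j$, so they anticommute in type I and commute
in type II. On the other hand $f'$ has order $l$ at $0$, so the monodromy
around $0$ is $(-1)^l$. This proves the first assertion.

Let $l=2n+1$. If a quotient of solutions is a developing map, it is of type
I, and the projective monodromy group is the Klein four-group. This in turn
implies that $B$ is log-free, since a logarithm gives an element of infinite
order.

Now let $B$ be log-free. The exponents at $0$ are $-\eta$ and $\eta+1$, so
the monodromy around $0$ is $-1$, and $M_1M_2=-M_2M_1$. Hence $M_1$ has
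eigenvalues $\pm i$, and $M_2$ exchanges its eigenlines. The quotient $f$ of
two independent eigenvectors is meromorphic on $\CC$, and after scaling it
satisfies the type I relations. It has multiplicity $2\eta+1=l+1$ on
$\Lambda$. It has multiplicity $1$ elsewhere, since the Wronskian does not
vanish. So $f$ is a developing map.

Two normalized developing maps with the same $B$ differ by a M\"obius map
commuting with $\xi\mapsto-\xi$ and $\xi\mapsto1/\xi$. Such a map preserves
$\{0,\infty\}$ and $\{\pm1\}$, so it is one of $\xi\mapsto\pm\xi^{\pm1}$ and
does not change $u$. Thus the solutions of \eqref{mfe} correspond bijectively
to the log-free $B$, which Lemma \ref{logfree} counts. \qed

\section{Type I solutions: The polynomial system}\label{s:I}

\subsection{A rational function}
The double cover $Z\colon\CC/\Lambda'\to\PP^1$ has the four distinct branch
values $\infty,0,\epsilon,\tilde\epsilon$, and
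$Z(z)Z(z+\omega_2)=\epsilon\tilde\epsilon$. Given numbers with
$z_i\tilde z_i=\epsilon\tilde\epsilon$, put
\[
R(x)=\frac{x-\epsilon}{x-\tilde\epsilon}
\prod_{i=1}^n\Big(\frac{x-z_i}{x-\tilde z_i}\Big)^2 .
\]
Then $R(x)R(\epsilon\tilde\epsilon/x)$ is constant. Expanding the logarithm
shows that the power sum equations in \eqref{sysI} are equivalent to
\begin{equation}\label{logR}
\log R(x)=O(x^{-n-1})\qquad(x\to\infty).
\end{equation}

\subsection{Proof of Theorem \ref{typeI}}
By Lemma \ref{logfree}, $f$ is even, and so is $u$. By Lemma \ref{unit}, $g$
has $2l$ zeros on $\CC/\Lambda'$, counted with multiplicity, and hence $2l$
simple poles. Translation by $\omega_2$ exchanges the zeros and poles of $f$,
so $f$ has $l$ zeros modulo $\Lambda'$. They form a symmetric set of odd size
which avoids $0$ and $\omega_2$. It therefore contains exactly one of the
other two $2$-torsion points. Replacing $f$ by $1/f$ if necessary, we may
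take this point to be $\frac12\omega_1$. Comparison of divisors gives
$f^2=f(0)^2R(Z)$. Since $f$ has multiplicity $2n+2$ at $0$ and
$Z\sim z^{-2}$, we obtain \eqref{logR}.

Conversely, assume \eqref{sysI}. The differential $dR/R$ on $\PP^1$ is
non-zero, since its residue at $\epsilon$ is odd. It has at most $2n+2$
poles, all simple, and hence at most $2n$ zeros. By \eqref{logR} and the
symmetry of $R$, it vanishes to order at least $n$ at both $\infty$ and $0$.
So all these bounds are attained. Thus the numbers
$\epsilon,\tilde\epsilon,z_i,\tilde z_i$ are distinct, the two orders are
exactly $n$, and there is no other zero.

Choose $p_i$ with $Z(p_i)=z_i$. All zeros and poles of $R(Z(z))$ are double.
So $R(Z)=f^2$ for a meromorphic $f$ on $\CC$, which has the stated simple
zeros and poles. The differential $2\,df/f=Z^*(dR/R)$ vanishes exactly on
$\Lambda$, to order $2n+1$. Hence $f$ has the multiplicities required in
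Theorem A.

As $f^2$ is even and $f(0)=\pm1$, the function $f$ is even. Next,
$f(\omega_1-z)=\pm f(z)$, and the simple zero at $\frac12\omega_1$ forces the
minus sign. So $f(z+\omega_1)=-f(z)$. Finally $f(z)f(z+\omega_2)$ is a
non-zero constant, which becomes $1$ after scaling $f$. \qed

\section{Type II solutions: The Green equation}\label{s:II}

We prove Theorem \ref{typeII} in three steps.

\subsection{Zeros and poles}
Let $l=2n$, let $f$ be normalized, and let $w$ be as in \S\ref{dev}. The
functions
\[
\frac{w'}{w}=-\frac{f''}{2f'}\qquad\text{and}\qquad
\frac{(fw)'}{fw}=g-\frac{f''}{2f'}
\]
are elliptic solutions of \eqref{ric} with the same $B$. By Lemma \ref{unit},
both equal $-n/z+O(1)$ at $0$. Their poles in $E^\times$ are the poles of $f$
and the zeros of $f$, respectively. By Lemma \ref{poles} they are $h_b$ and
$h_a$, for two different points $b,a\in Y_n$ with $B_b=B_a$. Theorem
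\ref{main} gives $b=-a$ and $a\in X_n$. Hence $g=h_a-h_{-a}=g_a$, and $f$ has
the form \eqref{fa}.

\subsection{Multipliers}
Conversely let $a\in X_n$. The function $g_a=C_a/F_a$ has simple poles with
residues $\pm1$ at the points $\pm a_i$, and no other poles. It vanishes
exactly on $\Lambda$, to order $2n$. So \eqref{fa} defines a meromorphic
function with the stated zeros and poles and with the multiplicities required
in Theorem A. Translation by a period multiplies it by a constant. It is thus
a normalized developing map if and only if $|f|$ is $\Lambda$-periodic.

The real function
\[
V=\log|f|+2\pi\sum_i\big(G(z-a_i)-G(z+a_i)\big)
\]
is harmonic on $\CC$. Its derivative $V_z$ is entire and periodic, hence
constant. Evaluation at $0$ gives $V_z=-4\pi\sum_iG_z(a_i)$. So $V$ is
affine, and $|f|$ is periodic if and only if $\sum_iG_z(a_i)=0$.

\subsection{Evenness}
Since $g_a$ is even, $f(z)f(-z)=f(0)^2$. After shifting $\lambda$ we may
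assume $|f(0)|=1$, and then $u_\lambda(-z)=u_{-\lambda}(z)$. The $u_\lambda$
are distinct, because $u_\lambda(a_1)=u_0(a_1)+2\lambda$. So $u_\lambda$ is
even exactly when $\lambda=0$. \qed

\end{document}
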